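\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[A short proof of the Kerman--Lalonde criterion]
{A short proof of the Kerman--Lalonde criterion for length minimizing
Hamiltonian paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kerman and Lalonde found a condition, involving only the orbits of period
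one, under which a Hamiltonian path on a closed symplectically aspherical
manifold minimizes the (positive) Hofer length. We give a short proof of
their theorem. It replaces the Floer complex by a single space of perturbed
holomorphic planes, which is shown to be nonempty by deforming to an equation
whose only solution is constant. The argument involves no gluing, and the
Hamiltonians are never perturbed to make them generic.

\medskip
Nous donnons une preuve courte du crit\`ere de Kerman et Lalonde pour qu'un
chemin hamiltonien minimise la longueur de Hofer, ou sa partie positive. Le
complexe de Floer y est remplac\'e par un seul espace de plans holomorphes
perturb\'es, sans recollement ni hypoth\`ese de g\'en\'ericit\'e
suppl\'ementaire.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,\om)$ be a closed connected symplectic manifold of dimension $2n$.
A Hamiltonian is a smooth function $H \colon [0,1]\times M\to\R$. We write
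$H_t=H(t,\cdot)$, define $X_H$ by $\om(X_H,\cdot)=-dH_t$, and let $\phi^t_H$
be the flow of $X_H$. Put
$$
\|H\|^+=\int_0^1\max_M H_t\,dt,\qquad \|H\|^-=-\int_0^1\min_M H_t\,dt .
$$
The sum of these numbers is the Hofer length of the path
$\phi_H^{t\in[0,1]}$, \cite{ho}. When $H$ is {\em normalized}, meaning that
$\int_M H_t\,\om^n=0$ for all $t$, the first of them is the positive Hofer
length. A path {\em minimizes} one of these lengths if it is no longer than
any Hamiltonian path with the same ends, whether or not the two are homotopic.

We assume that $M$ is symplectically aspherical, so that $\om$ and $c_1$
vanish on $\pi_2(M)$. The action of a contractible loop $x$, spanned by a disc
$\bar x$, is then
$$
\Aa_H(x)=\int_0^1H_t(x(t))\,dt-\int_{D^2}\bar x^*\om .
$$
By a $1$-periodic orbit we mean an orbit $x\colon[0,1]\to M$ with $x(1)=x(0)$.

\begin{Definition}
A point $P$ is a {\em fixed global maximum} of $H$ if $H_t(P)=\max_M H_t$ for
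all $t$, and likewise for minima. Such a point is {\em under-twisted} if, for
each $T\in[0,1]$, every curve $t\mapsto D\phi^t_H(P)v$, $0\le t\le T$, which
closes up at time $T$ is constant. It is {\em generically under-twisted} if,
in addition, $D\phi^1_H(P)$ fixes no nonzero vector.\footnote{Both conditions
hold if $D\phi^T_H(P)$ fixes no nonzero vector for any $T\in(0,1]$. So this
stricter reading of the definition in \cite{kl} is covered as well.}
\end{Definition}

The purpose of this note is to give a simpler proof of the following two
results, which are Theorems 1.5 and 1.7 in the arXiv version of \cite{kl}.

\begin{Theorem}[Kerman--Lalonde]\label{main1}
Let $P$ be a fixed global maximum and $Q$ a fixed global minimum of $H$, both
generically under-twisted. Suppose that every nonconstant contractible
$1$-periodic orbit of $H$ has its action in $[\Aa_H(Q),\Aa_H(P)]$. Then
$\phi_H^{t\in[0,1]}$ minimizes the Hofer length.
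\end{Theorem}

The second result, the main theorem of \cite{kl}, involves the following
condition on a Hamiltonian $K$ and a point $P$.
\begin{itemize}
\item[$(*)$] {\em $P$ is a generically under-twisted fixed global maximum of
$K$, and every contractible $1$-periodic orbit of $K$ has action at most
$\Aa_K(P)$.}
\end{itemize}

\begin{Theorem}[Kerman--Lalonde]\label{main2}
Let $P$ be a fixed global maximum of $H$. Suppose that some Hamiltonian
$K\le H$, with $K_t(P)=H_t(P)$ for all $t$, satisfies $(*)$. Then
$\phi_H^{t\in[0,1]}$ minimizes the positive Hofer length.
\end{Theorem}

In \cite{kl} the point $P$ is also assumed to be under-twisted for $H$. We
will not need this. Both theorems will be read off from one inequality.

\begin{Theorem}\label{key}
If $K$ and $P$ satisfy $(*)$, then every Hamiltonian $L$ has a contractible
$1$-periodic orbit $y$ such that
$$
\Aa_K(P)\le \Aa_L(y)+\|K-L\|^+ .
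$$
\end{Theorem}

The proof in \cite{kl} follows a scheme of Polterovich \cite{po}, Schwarz
\cite{sc} and Oh \cite{oh1}. The Hamiltonians are first made nondegenerate
without destroying $(*)$, which takes up an appendix. The Floer complexes of
$H$ and of a competing path are then identified, and continuation maps to $K$
and from small Morse functions show that $P$ is essential for the fundamental
class. Oh \cite{oh2} streamlined this scheme by means of spectral invariants.
In that language the point is that $\Aa_K(P)$ is the spectral invariant of the
fundamental class, and Theorem~\ref{key} is a consequence of this equality. So
it is the proof of Theorem~\ref{key}, and not its statement, that we offer as
new. The equality is established in \cite{oh2}, for the Hamiltonians treated
there, by the chain level argument of \cite{kl}.

Our argument is the following. Consider planes in $M$ which converge to $P$
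and solve Floer's equation for a homotopy from $0$ to $K$. For the linear
homotopy, the only such plane is the constant one, because $P$ is a maximum.
It is regular, because $P$ is under-twisted. As the homotopy is deformed the
planes cannot break, because $K$ has no orbit above $P$. Hence there is a plane
for {\em every} homotopy from $0$ to $K$. A homotopy which rests at $L$ for a
long time then produces the orbit $y$.

Thus we need no Floer complex, no gluing, no comparison with Morse homology
and no approximation of the Hamiltonians. The orbits other than $P$ may be
arbitrarily degenerate. Theorems \ref{main1} and \ref{key} rest only on the
three standard facts stated in Section~\ref{sec:facts}, and they do not use
the assumption on $c_1$. For Theorem~\ref{main2} we also quote, as does
\cite{kl}, Schwarz's theorem that normalized Hamiltonian loops have action
zero. That theorem is proved in \cite{sc} by Floer theory, and serves here only
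to evaluate an additive constant.

The ingredients have a history. The continuation method is Gromov's
\cite{gr}. It was applied to Floer's equation in \cite{hv} and
\cite[\S6.4]{hz}, and to length minimizing paths in \cite{mcsl}. The planes
are those of \cite{pss}, and we call them caps after Kerman \cite{ke}, who
used them to study Hofer's geometry. The energy estimate which isolates the
constant solution is taken from \cite[\S5]{kl}, where the index of an
under-twisted maximum is used as well. Closest in spirit is the work of
Abbondandolo, Haug and Schlenk \cite{ahs}, who construct an action selector
from compactness and the continuation method alone. Their existence theorem
gives solutions passing through a prescribed point. Ours gives solutions
converging to the prescribed orbit $P$, and this is what lets the hypothesis
$(*)$ act.

\subsection{Organization of the paper}

Section~\ref{sec:caps} defines caps and states the analytic facts that we
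use. In Section~\ref{sec:exist} we show that caps always exist.
Theorem~\ref{key} is proved in Section~\ref{sec:key}, and Theorems \ref{main1}
and \ref{main2} are deduced from it in Section~\ref{sec:final}.

\section{Floer caps for symplectically aspherical manifolds}\label{sec:caps}

Until the end of Section~\ref{sec:key}, $K$, $P$ and $L$ are as in
Theorem~\ref{key}. Two changes affect neither its hypothesis nor its
conclusion. First, subtract $K_t(P)$ from both $K_t$ and $L_t$, so that
$$
K\le 0,\qquad K_t(P)=0,\qquad \Aa_K(P)=0 .
$$
Second, replace $K_t$ and $L_t$ by $\dot\alpha(t)K_{\alpha(t)}$ and
$\dot\alpha(t)L_{\alpha(t)}$, where $\alpha$ is a smooth increasing bijection
of $[0,1]$ whose derivatives all vanish at $0$ and $1$. This reparametrizes
the flows, and makes $K$ and $L$ smooth on $S^1\times M$, where $S^1=\R/\Z$.

Fix a Darboux chart with values in $\C^n$ in which $P=0$, and an
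$\om$-compatible almost complex structure $J$ which equals $i$ near $P$. Let
$B(t)\le0$ be the Hessian of $K_t$ at $0$. The linearized flow
$\Psi(t)=D\phi^t_K(P)$ solves $i\dot\Psi+B\Psi=0$. Finally, fix a smooth
nondecreasing function $\beta$ on $\R$ with $\beta(s)=0$ for $s\le0$ and
$\beta(s)=1$ for $s\ge1$.

\subsection{Caps}

By a {\em homotopy} we will always mean a smooth family $G=(G_s)_{s\in\R}$ of
functions on $S^1\times M$, with $G_s=0$ for $s\le0$ and $G_s=K$ for all $s$
beyond some $s_0\geq 1$. Write $z=e^{2\pi(s+it)}$, and give $\C$ a metric which
equals $ds^2+dt^2$ for $s\ge0$. Floer's equation
\begin{equation}\label{floer}
\p_su+J(u)\big(\p_tu-X_{G_s}(u)\big)=0
\end{equation}
makes sense for maps $u\colon\C\to M$, since on the unit disc it says that $u$
is $J$-holomorphic. We write $u(s)$ for the loop $u(s,\cdot)$.

Consider the Banach manifold of $W^{1,4}_{loc}$-maps $u \colon \C\to M$ which,
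for some $T$, send $[T,\infty)\times S^1$ into the chart and are of class
$W^{1,4}$ there. Let $\Bb$ be the component of the constant map $P$. Equation
\eqref{floer} describes the zeros of the smooth section
$$
\Ff_G(u)=(du-X_G(u)\otimes dt)^{0,1}
$$
of the bundle of $L^4$-forms over $\Bb$.

\begin{Definition}
A {\em cap} for $G$ is a zero of $\Ff_G$.
\end{Definition}

By elliptic regularity a cap is smooth, and $u(s)\to P$ in $C^\infty$ as
$s\to+\infty$.

\subsection{Caps and the action functional}

Differentiating the action along a solution of \eqref{floer} gives
\begin{equation}\label{deriv}
\frac{d}{ds}\Aa_{G_s}(u(s))
=-\int_0^1|\p_su|^2\,dt+\int_0^1(\p_sG)(s,t,u)\,dt .
\end{equation}
For a cap, $\Aa_{G_s}(u(s))$ tends to $0$ both as $s\to-\infty$ and as
$s\to+\infty$. Its energy is therefore
\begin{equation}\label{energy}
E(u):=\int_{\R\times S^1}|\p_su|^2\,ds\,dt
=\int_{\R\times S^1}(\p_sG)(s,t,u)\,ds\,dt ,
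\end{equation}
and for $T\ge s_0$ we have
\begin{equation}\label{tail}
\int_{[T,\infty)\times S^1}|\p_su|^2\,ds\,dt=\Aa_K(u(T)).
\end{equation}
The next elementary lemma will be used twice, once for $K$ and once for $L$.

\begin{Lemma}\label{neck}
Let $F\in C^\infty(S^1\times M)$, and let $v_k\colon[0,R_k]\times S^1\to M$
solve \eqref{floer} with $F$ in place of $G_s$. Suppose that the loops $v_k(s)$
are contractible, that the energies are bounded, and that $R_k\to\infty$. Then
$F$ has a contractible $1$-periodic orbit $y$ with
$$
\limsup_{k\to\infty}\Aa_F(v_k(R_k))\le\Aa_F(y).
$$
\end{Lemma}

\begin{proof}
Pass to a subsequence which realizes the upper limit. By the mean value
theorem, one of the loops $x_k=v_k(s_k)$ satisfies
$$
\|\dot x_k-X_F(x_k)\|_{L^2}^2=E(v_k)/R_k\longrightarrow0 .
$$
These loops are bounded in $W^{1,2}$, so a subsequence converges uniformly to a
contractible loop $y$. Then $\dot x_k\to X_F(y)$ in $L^2$. Hence $y$ is an
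orbit, $x_k\to y$ in $W^{1,2}$, and $\Aa_F(x_k)\to\Aa_F(y)$. Finally,
$\Aa_F(v_k(R_k))\le\Aa_F(x_k)$ by \eqref{deriv}.
\end{proof}

\subsection{Three standard facts}\label{sec:facts}

\noindent{\bf (A) No bubbling} (\cite[\S6.4]{hz}, \cite[Lecture 1]{sa}).
Let $u_k$ be caps of bounded energy, for homotopies which have a common $s_0$
and converge in $C^\infty$. Since $\om$ vanishes on $\pi_2(M)$, the derivatives
of $u_k$ of each order are bounded on $\C$, uniformly in $k$.

\medskip
\noindent{\bf (B) The index formula} (\cite[Lecture 2]{sa},
\cite[Lectures 3--5]{we}). For a continuous path $S(t)$, $0\le t\le1$, of real
symmetric $2n\times 2n$ matrices, the operator $\Lambda_S=i\p_t+S$ on
$L^2(S^1,\C^n)$, with domain $W^{1,2}(S^1,\C^n)$, is self-adjoint and has
discrete spectrum. Its eigenvalues, repeated according to real multiplicity,
can be listed as
$$
\cdots\le\lambda_{-1}(S)\le\lambda_0(S)\le\lambda_1(S)\le\cdots
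$$
so that each $\lambda_j$ is continuous in $S$, with $\lambda_0(0)=0$ and
$\lambda_1(0)=2\pi$.

If $\Lambda_B$ is invertible, then
$$
\p_s+\Lambda_B\colon W^{1,4}(\R\times S^1,\C^n)\to L^4(\R\times S^1,\C^n)
$$
is an isomorphism. Moreover, the linearization of $\Ff_G$ at any cap is then a
Fredholm operator of index $-m$, where $\lambda_m(B)<0<\lambda_{m+1}(B)$. This
is the Riemann--Roch formula for the plane, with the Conley--Zehnder index
written as a spectral flow. (To fix the signs, $B=-\delta$ gives index $0$ and
$B=\delta$ gives index $2n$, for $0<\delta<2\pi$.)

In our case $\Lambda_B$ is invertible, since $\Psi(1)$ fixes no nonzero vector.

\medskip
\noindent{\bf (C) The continuation principle} (the mod $2$ degree of Smale
\cite{sm}; see \cite[Appendix]{ahs} for this form). Let $\Ff_\rho$,
$\rho\in[0,1]$, be a smooth family of sections of a Banach bundle over $\Bb$,
whose linearizations at their zeros are Fredholm of index $0$. Suppose that
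$\{(\rho,u)\mid\Ff_\rho(u)=0\}$ is compact, and that $\Ff_0$ has exactly one
zero, at which its linearization is invertible. Then $\Ff_1$ has a zero.

\section{The existence of caps}\label{sec:exist}

\begin{Proposition}\label{exist}
Every homotopy $G$ has a cap.
\end{Proposition}

We join $G$ to the linear homotopy by
$$
G^\rho_s=(1-\rho)\,\beta(s)K+\rho\,G_s,\qquad \rho\in[0,1].
$$
The proposition follows from (C) and the next two lemmas. Note that, by (B),
the index is the same at all caps, so it is enough to compute it at one.

\begin{Lemma}\label{constant}
The only cap for $G^0$ is the constant map $P$, and the linearization $D$ of
$\Ff_{G^0}$ at this cap is invertible.
\end{Lemma}

\begin{proof}
The constant map is a cap, since $X_K$ vanishes at $P$. As
$\p_sG^0=\beta'K\le0$, equation \eqref{energy} shows that every cap for $G^0$
has zero energy. It is thus independent of $s$, and so equal to $P$.

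The same argument shows that $D$ is injective. Indeed, an element
$\xi\colon\C\to\C^n$ of its kernel is smooth, tends to $0$ with its derivatives
as $s\to\infty$, and solves
$$
\p_s\xi+i\p_t\xi+\beta(s)B(t)\xi=0 .
$$
This is Floer's equation in $\C^n$ for the functions
$\frac12\beta(s)\langle B(t)x,x\rangle$. Since $B\le0$, equation
\eqref{energy} gives $\p_s\xi=0$, whence $\xi=0$.

It remains to see that the index of $D$ is nonnegative. By (B), it suffices to
prove that $\lambda_1(B)>0$. Put $B_\tau(t)=\tau B(\tau t)$ for $\tau\in[0,1]$.
The kernel of $\Lambda_{B_\tau}$ consists of those curves
$t\mapsto\Psi(\tau t)v$, $0\le t\le 1$, which close up. As $P$ is
under-twisted, these are the constants $v$ which are fixed by $\Psi(t)$ for all
$t\le\tau$. So the kernel can only shrink as $\tau$ increases.

Now $\lambda_1(B_0)=2\pi$. Suppose that $\lambda_1(B_\tau)$ has a first zero
$\tau_0\in(0,1]$, and take $\tau$ slightly smaller than $\tau_0$. Each
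$\lambda_j$ which is nonzero at $\tau_0$ is nonzero at $\tau$, by continuity
and the ordering of the eigenvalues, and $\lambda_1$ is nonzero at $\tau$ as
well. The kernel then has smaller dimension at $\tau$ than at $\tau_0$, which
is impossible. Hence $\lambda_1(B)=\lambda_1(B_1)>0$.
\end{proof}

\begin{Lemma}\label{compact}
The set of pairs $(\rho,u)$, where $u$ is a cap for $G^\rho$, is compact in
$[0,1]\times\Bb$.
\end{Lemma}

\begin{proof}
Let $(\rho_k,u_k)$ be a sequence of such pairs. The energies are bounded, by
\eqref{energy}. By (A) we may assume that $\rho_k\to\rho$, and that $u_k$
converges in $C^\infty_{loc}$ to a solution $u$ of \eqref{floer} for $G^\rho$.
We have to control the end $s\to\infty$.

Since $\Psi(1)$ fixes no nonzero vector, $P$ is an isolated fixed point of
$\phi^1_K$. Let $\eps>0$ be so small that $J=i$ on the ball $\{|x|\le\eps\}$ of
the chart, and that $P$ is the only $1$-periodic orbit of $K$ in this ball. We
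claim that, for some $T\ge s_0$,
\begin{equation}\label{uniform}
u_k\big([T,\infty)\times S^1\big)\subset\{|x|<\eps\}\quad\text{for all }k .
\end{equation}
If not, then along a subsequence there are times $s_k\to\infty$ at which the
loop $u_k(s_k)$ lies in the closed ball and touches its boundary: take the last
time at which $u_k(s)$ is not contained in the open ball. Apply
Lemma~\ref{neck} to $K$ and the restrictions of $u_k$ to
$[s_0,s_k-1]\times S^1$. Together with \eqref{tail} and $(*)$, it gives
$$
\limsup_{k\to\infty}\int_{[s_k-1,\infty)\times S^1}|\p_su_k|^2\,ds\,dt
=\limsup_{k\to\infty}\Aa_K(u_k(s_k-1))\le0 .
$$
By (A), a subsequence of the maps $u_k(s_k+\cdot\,,\cdot)$ then converges on
$[-1,1]\times S^1$ to a solution of zero energy. This is a $1$-periodic orbit
of $K$ which lies in the ball and touches its boundary, contrary to the choice
of $\eps$. So \eqref{uniform} holds.

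For $s\ge T$, equation \eqref{floer} now reads
$$
(\p_s+\Lambda_B)u_k=B(t)u_k-\nabla K_t(u_k),
$$
and the right hand side is at most $C|u_k|^2\le C\eps|u_k|$ in absolute value.
Let $\chi(s)=\beta(s-T)$, and let $c$ be the norm of the inverse of
$\p_s+\Lambda_B$ in (B). Neither $c$ nor $C$ depends on $\eps$, and
$$
\|\chi u_k\|_{W^{1,4}}\le c\,\|\chi'u_k\|_{L^4}+cC\eps\,\|\chi u_k\|_{L^4}.
$$
The norms are finite because $u_k\in\Bb$. Once $cC\eps\le\frac12$, we obtain
$\|\chi u_k\|_{W^{1,4}}\le2c\|\beta'\|_{L^4}\,\eps$ for all $k$, and the same
bound passes to $u$. As $\eps$ is arbitrarily small and $u_k\to u$ in
$C^\infty_{loc}$, it follows that $u_k\to u$ in $\Bb$.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{sec:key}

For each integer $k\ge2$, consider the homotopy
$$
G_s=\beta(s)L+\beta(s-k)(K-L),
$$
which equals $L$ for $1\le s\le k$. By Proposition~\ref{exist} it has a cap
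$u_k$. Equation \eqref{energy} gives
$$
E(u_k)\le\|L\|^++\|K-L\|^+ ,
$$
and integrating \eqref{deriv} over $[k,\infty)$ gives
$$
0\le\Aa_L(u_k(k))+\|K-L\|^+ .
$$
Apply Lemma~\ref{neck} to $L$ and the restrictions of $u_k$ to
$[1,k]\times S^1$. It yields a contractible $1$-periodic orbit $y$ of $L$ with
$$
\Aa_K(P)=0\le\Aa_L(y)+\|K-L\|^+ . \eqno{\qed}
$$

\section{The proofs of Theorem \ref{main1} and Theorem \ref{main2}}
\label{sec:final}

Let $H$, $K$ and $P$ be as in Theorem~\ref{main2}, and let $F$ be any
Hamiltonian with $\phi^1_F=\phi^1_H$. The loop
$g_t=\phi^t_H\circ(\phi^t_F)^{-1}$ is generated by
$$
L_t=H_t-F_t\circ g_t^{-1}.
$$
Every orbit of $L$ is $1$-periodic, and by Theorem~\ref{key} one of them is
contractible. Since $M$ is connected, they are all contractible. They form a
connected smooth family of critical points of $\Aa_L$, and so they have a
common action $a$. Now $\|H\|^+=\Aa_K(P)$, and
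$K_t-L_t\le H_t-L_t=F_t\circ g_t^{-1}$. Hence Theorem~\ref{key} gives
\begin{equation}\label{plus}
\|H\|^+\le a+\|F\|^+ .
\end{equation}

\subsection{Proof of Theorem \ref{main1}}

The action of a constant orbit $x$ is $\int_0^1H_t(x)\,dt$, which lies in
$[\Aa_H(Q),\Aa_H(P)]$. So $H$ and $P$ satisfy $(*)$, and \eqref{plus} holds
with $K=H$.

Replace $(\om,H,F)$ by $(-\om,-H,-F)$. This leaves all the flows unchanged and
reverses the sign of all actions, including $a$. The pair $-H$, $Q$ then
satisfies $(*)$, and \eqref{plus} becomes
$$
\|H\|^-\le-a+\|F\|^- .
$$
Adding the two inequalities, we get
$\|H\|^++\|H\|^-\le\|F\|^++\|F\|^-$. \qed

\subsection{Proof of Theorem \ref{main2}}

Subtracting the same function of $t$ from $H$ and $K$, we may assume that $H$
is normalized. Take $F$ to be normalized too. Then so is $L$, since $g_t$
preserves $\om^n$. By Schwarz \cite[Theorem 1.1]{sc}, {\em if a normalized
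Hamiltonian generates a loop on a closed symplectically aspherical manifold,
then its orbits have action zero}. Thus $a=0$, and \eqref{plus} says that
$\|H\|^+\le\|F\|^+$. \qed

\begin{Remark}
Changing the signs of $\om$, $H$ and $K$ in Theorem~\ref{main2} gives the
corresponding criterion for a fixed global minimum and $\|H\|^-$.
\end{Remark}

\begin{thebibliography}{McSl}

\bibitem[AHS]{ahs} A. Abbondandolo, C. Haug and F. Schlenk, A simple
construction of an action selector on aspherical symplectic manifolds,
arXiv:1902.00731.

\bibitem[Gr]{gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds,
{\em Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem[Ho]{ho} H. Hofer, On the topological properties of symplectic maps,
{\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 115} (1990), 25--38.

\bibitem[HV]{hv} H. Hofer and C. Viterbo, The Weinstein conjecture in the
presence of holomorphic spheres, {\em Comm. Pure Appl. Math.} {\bf 45} (1992),
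583--622.

\bibitem[HZ]{hz} H. Hofer and E. Zehnder, {\em Symplectic Invariants and
Hamiltonian Dynamics}, Birkh\"auser, 1994.

\bibitem[Ke]{ke} E. Kerman, Hofer's geometry and Floer theory under the quantum
limit, arXiv:math/0703064.

\bibitem[KL]{kl} E. Kerman and F. Lalonde, Length minimizing Hamiltonian paths
for symplectically aspherical manifolds, {\em Ann. Inst. Fourier} {\bf 53}
(2003), 1503--1526; arXiv:math/0206220.

\bibitem[McSl]{mcsl} D. McDuff and J. Slimowitz, Hofer--Zehnder capacity and
length minimizing Hamiltonian paths, {\em Geom. Topol.} {\bf 5} (2001),
799--830.

\bibitem[Oh1]{oh1} Y.-G. Oh, Chain level Floer theory and Hofer's geometry of
the Hamiltonian diffeomorphism group, {\em Asian J. Math.} {\bf 6} (2002),
579--624.

\bibitem[Oh2]{oh2} Y.-G. Oh, Spectral invariants and the length minimizing
property of Hamiltonian paths, {\em Asian J. Math.} {\bf 9} (2005), 1--18;
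arXiv:math/0212337.

\bibitem[PSS]{pss} S. Piunikhin, D. Salamon and M. Schwarz, Symplectic
Floer--Donaldson theory and quantum cohomology, in {\em Contact and Symplectic
Geometry}, Cambridge Univ. Press, 1996, 171--200.

\bibitem[Po]{po} L. Polterovich, {\em The Geometry of the Group of Symplectic
Diffeomorphisms}, Birkh\"auser, 2001.

\bibitem[Sa]{sa} D. Salamon, Lectures on Floer homology, in {\em Symplectic
Geometry and Topology}, IAS/Park City Math. Ser. {\bf 7}, Amer. Math. Soc.,
1999, 143--229.

\bibitem[Sc]{sc} M. Schwarz, On the action spectrum for closed symplectically
aspherical manifolds, {\em Pacific J. Math.} {\bf 193} (2000), 419--461.

\bibitem[Sm]{sm} S. Smale, An infinite dimensional version of Sard's theorem,
{\em Amer. J. Math.} {\bf 87} (1965), 861--866.

\bibitem[We]{we} C. Wendl, {\em Lectures on Symplectic Field Theory},
arXiv:1612.01009.

\end{thebibliography}

\end{document}
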